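\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\Hsum}[1]{\underset{#1}{{\sum}^{\oplus}}}

\begin{document}
\title{A short proof of Kobayashi's branching laws\\
for minimal elliptic representations of $O(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent MSC 2020: Primary 22E46; Secondary 22E45, 33C45, 43A85.

\begin{abstract}
Kobayashi determined the discrete spectrum of the restriction to
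$O(p',q')\times O(p'',q'')$ of the discrete series for the hyperboloid
$O(p,q)/O(p-1,q)$. We give a short proof for all signatures and
parameters, together with the holographic operators and their norms.
Eigenfunctions are extended to homogeneous harmonic functions on
$\R^{p+q}$. Existence then comes from one power series, and exhaustion
and multiplicity one come from a two-term recursion.
\end{abstract}

\section{Introduction and main results}

This article gives a new proof of Kobayashi's description \cite{K21} of
the discrete spectrum of $\Pi|_{G'}$ in the following setting:
\begin{itemize}
\item $G=O(p,q)$ and $G'=O(p',q')\times O(p'',q'')$, where $p=p'+p''$,
$q=q'+q''$, and neither $(p',q')$ nor $(p'',q'')$ is $(0,0)$;
\item $\Pi$ is a discrete series representation for the hyperboloid
$O(p,q)/O(p-1,q)$.
\end{itemize}
These representations are the ones attached to minimal elliptic
coadjoint orbits. Their other realizations, for which see
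\cite[Sect.~5]{KO}, will not be needed. Put
\[
A_+(p,q):=
\begin{cases}
\{\lambda\in\Z+\frac{p+q}2:\lambda>0\} & (p\ge2,\ q\ge1),\\
\frac p2-1+\N & (p\ge2,\ q=0),\\
\{-\frac12,\frac12\} & (p=1,\ q=0),\\
\emptyset & \text{otherwise},
\end{cases}
\qquad A_-(p,q):=A_+(q,p).
\]
Each $\lambda\in A_\eps(p,q)$ labels an irreducible unitary
representation $\pi^{p,q}_{\eps,\lambda}$ of $O(p,q)$, recalled in
Section~\ref{subsec:disc}. Changing the sign of the quadratic form
exchanges $\eps=+$ and $\eps=-$, so we take $\Pi=\pi^{p,q}_{+,\lambda}$.
Define
\begin{align*}
\Lambda_{-+}(\lambda)&:=\{(\lambda',\lambda'')\in A_-(p',q')\times A_+(p'',q''):
 \lambda''-\lambda-\lambda'-1\in2\N\},\\
\Lambda_{++}(\lambda)&:=\{(\lambda',\lambda'')\in A_+(p',q')\times A_+(p'',q''):
 \lambda-\lambda'-\lambda''-1\in2\N\},\\
\Lambda_{+-}(\lambda)&:=\{(\lambda',\lambda'')\in A_+(p',q')\times A_-(p'',q''):
 \lambda'-\lambda''-\lambda-1\in2\N\}.
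\end{align*}

\begin{theorem}[{Kobayashi \cite[Thm.~1.1]{K21}}]\label{thm:main}
Let $\lambda\in A_+(p,q)$ and $\Pi=\pi^{p,q}_{+,\lambda}$. The closed
span of the irreducible $G'$-subrepresentations of $\Pi$ is equivalent
to the Hilbert direct sum
\[
\bigoplus_{(\delta,\eps)\in\{-+,\,++,\,+-\}}\
\Hsum{(\lambda',\lambda'')\in\Lambda_{\delta\eps}(\lambda)}
\pi^{p',q'}_{\delta,\lambda'}\boxtimes\pi^{p'',q''}_{\eps,\lambda''},
\]
whose summands are irreducible and pairwise inequivalent.
\end{theorem}

The proof has three steps. First, an $L^2$-eigenfunction on a
hyperboloid, extended homogeneously to one side of the light cone and by
zero to the other, is harmonic on the whole ambient space
(Lemma~\ref{lem:harm}). This is the only boundary estimate we need.
Second, multiplying two such extensions by a hypergeometric function of
the two quadratic forms embeds each summand into $\Pi$. This step also
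yields the second main result of \cite{K21}, the norm formula for the
holographic operators (Theorem~\ref{thm:holo}). Third, a Gaussian factor
embeds $\Pi$ into $L^2(\R^{p+q})$. The Laguerre coefficients of a vector
in the image satisfy a two-term recursion, which leaves room for each
listed summand once and for nothing else (Proposition~\ref{prop:exh}).

The only result on these particular representations that we quote is the
classical list of discrete series for hyperboloids (Fact~\ref{fact}),
which is needed to state the theorem. No result of \cite{K21} is used.

\medskip
The argument is related to earlier work as follows.
\begin{itemize}
\item The statements proved here, and the operators of
Section~\ref{sec:constr}, are due to Kobayashi. He treated the case
$p'p''=0$ in \cite{K93}; for partial results in codimension one see
{\O}rsted and Speh \cite{OS}. The proof in \cite{K21} works on the
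hyperboloid. It uses a general theorem on principal orbits \cite{K98},
asymptotics of $K$-finite eigenfunctions, an analysis of the regular and
singular boundary strata of three open regions, Kummer's connection
formula including its logarithmic case, and separate arguments for
$\lambda''=\frac12$ and for $p'p''=0$. None of these is needed here.

\item The link between discrete series for hyperboloids, homogeneous
harmonic functions and lowest weight vectors for $\mathfrak{sl}_2$ goes
back to Strichartz \cite{St} and Rallis and Schiffmann \cite{RS}.
Lemma~\ref{lem:harm} is a form of it, for which we give a direct proof.

\item The closest method is Howe's \cite{Ho}. He decomposed
$L^2(\R^{p+q})$ under the dual pair $(O(p,q),\widetilde{SL}(2,\R))$ by
means of Repka's results on tensor products \cite{Re}.
Section~\ref{sec:exh} is modelled on the corresponding see-saw argument
(cf.\ \cite{Ku}), and its recursion is the familiar equation for a
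lowest weight vector in a tensor product. We use neither the Weil
representation nor the decomposition theorems of Howe and Repka. For
Jacobi polynomials as holographic operators on the $SL(2,\R)$ side, see
Kobayashi and Pevzner \cite{KP}.
\end{itemize}

\noindent\textbf{Notation:} $\N=\{0,1,2,\dots\}$. Derivatives are taken
in the sense of distributions, and $\Hom_{G'}$ consists of bounded
intertwining operators.

\section{Discrete series and homogeneous harmonic functions}
\label{sec:harm}

This section recalls the representations $\pi^{p,q}_{\eps,\lambda}$ and
realizes them by harmonic functions. Here $(p,q)$ is any signature with
$n:=p+q\ge1$.

\subsection{Discrete series for hyperboloids}\label{subsec:disc}

On $V=\R^{p+q}$, with coordinates $v=(x,y)$, put
\[
Q:=|x|^2-|y|^2,\qquad \Box:=\Delta_x-\Delta_y,\qquad
\vartheta:=\sum_i v_i\frac{\partial}{\partial v_i}+\frac n2,\qquad
\rho:=\frac n2-1 .
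\]
Let $X_\pm:=\{Q=\pm1\}$, with pseudo-Riemannian volume $d\xi$. In the
coordinates $v=\sqrt s\,\xi$ ($s>0$, $\xi\in X_\pm$) on $\{\pm Q>0\}$,
Lebesgue measure is
\begin{equation}\label{eq:meas}
dv=\tfrac12 s^{\rho}\,ds\,d\xi .
\end{equation}
On $\{Q>0\}$ we have
$\Box=\partial_r^2+(2\rho+1)r^{-1}\partial_r+r^{-2}\Delta$, where
$r=\sqrt s$ and $\Delta$ is the Laplacian of $X_+$. Hence, for
$\phi\in L^2(X_+)$,
\begin{equation}\label{eq:polar}
\Delta\phi=(\rho^2-\lambda^2)\phi
\quad\Longleftrightarrow\quad
\Box\bigl(r^{\lambda-\rho}\phi(\xi)\bigr)=0\ \text{ on }\{Q>0\}.
\end{equation}
For $n\ge2$ and $\lambda\in A_+(p,q)$, let $\pi^{p,q}_{+,\lambda}$ be the
closed subspace of $L^2(X_+)$ defined by \eqref{eq:polar}. Let
$\pi^{1,0}_{+,-1/2}$ and $\pi^{1,0}_{+,1/2}$ be the spaces of even and odd
functions on $X_+=\{\pm1\}$. Replacing $Q$ by $-Q$ defines
$\pi^{p,q}_{-,\lambda}\subset L^2(X_-)$ for $\lambda\in A_-(p,q)$. Note
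that $\lambda>-1$ in all cases.

\begin{fact}[Strichartz \cite{St}, Faraut \cite{Fa}]\label{fact}
The irreducible closed $O(p,q)$-invariant subspaces of $L^2(X_\eps)$ are
exactly the spaces $\pi^{p,q}_{\eps,\lambda}$ with
$\lambda\in A_\eps(p,q)$.
\end{fact}

See also \cite[Sect.~5.4]{KO}. When $q=0$, the space
$\pi^{p,0}_{+,\lambda}$ consists of the spherical harmonics of degree
$\lambda-\rho$.

\subsection{Extension across the light cone}

Put $B_\lambda:=s\,\partial_s^2+(\lambda+1)\partial_s$. If a distribution
$h$ is homogeneous of degree $\lambda-\rho$, that is,
$\vartheta h=(\lambda+1)h$, then the Leibniz rule gives
\begin{equation}\label{eq:leib}
\Box\bigl(u(Q)h\bigr)=4(B_\lambda u)(Q)\,h+u(Q)\,\Box h
\end{equation}
for every smooth function $u$. For $\phi\in\pi^{p,q}_{\eps,\lambda}$ we
define
\[
\tilde\phi(\sqrt s\,\xi):=s^{(\lambda-\rho)/2}\phi(\xi)
\quad(s>0,\ \xi\in X_\eps),
\qquad \tilde\phi:=0\ \text{ on }\{\eps Q\le0\}.
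\]
By \eqref{eq:meas}, for measurable $u$,
\begin{equation}\label{eq:norm}
\|u(\eps Q)\tilde\phi\|^2_{L^2(V)}
=\tfrac12\|\phi\|^2\int_0^\infty|u(s)|^2s^\lambda\,ds .
\end{equation}
Thus $\tilde\phi$ is locally square integrable, and
$\vartheta\tilde\phi=(\lambda+1)\tilde\phi$.

\begin{lemma}\label{lem:harm}
For every $\phi\in\pi^{p,q}_{\eps,\lambda}$ we have $\Box\tilde\phi=0$
on all of $V$.
\end{lemma}

\begin{proof}
We may take $\eps=+$. If $q=0$, then $\tilde\phi$ agrees almost
everywhere with a harmonic polynomial. Otherwise $p\ge2$ and
$\lambda>0$. Choose a smooth $\chi$ with $\chi(s)=0$ for $s\le1$ and
$\chi(s)=1$ for $s\ge2$. Then $\chi(Q/t)\tilde\phi\to\tilde\phi$ in
$L^1_{\rm loc}$ as $t\downarrow0$. By \eqref{eq:polar} and
\eqref{eq:leib},
\[
\Box\bigl(\chi(Q/t)\tilde\phi\bigr)=4t^{-1}(B_\lambda\chi)(Q/t)\,\tilde\phi .
\]
The right side is supported in the shell $\{t\le Q\le2t\}$, on which
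$\tilde\phi$ has $L^2$-norm $O(t^{(\lambda+1)/2})$ by \eqref{eq:norm}.
The shell meets a fixed ball in a set of volume $O(t)$: for each $y$ it
confines $|x|^2$ to an interval of length $t$, and $p\ge2$. By the
Cauchy--Schwarz inequality, the right side has $L^1$-norm
$O(t^{\lambda/2})$ on the ball. This tends to $0$.
\end{proof}

\section{Construction of the holographic operators}\label{sec:constr}

We return to the setting of Theorem~\ref{thm:main} and embed each of its
summands into $\Pi$. The result is Theorem~\ref{thm:holo}.

\subsection{Definition of the operators}

Write $V=V'\oplus V''$, and mark the objects belonging to the two
summands with primes. Then $Q=Q'+Q''$, $\Box=\Box'+\Box''$,
$\vartheta=\vartheta'+\vartheta''$ and $\rho=\rho'+\rho''+1$. By a
\emph{type} we mean a quadruple $\tau=(\delta,\eps,\lambda',\lambda'')$
with $\lambda'\in A_\delta(p',q')$ and $\lambda''\in A_\eps(p'',q'')$,
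and we put
\[
\pi_\tau:=\pi^{p',q'}_{\delta,\lambda'}\boxtimes\pi^{p'',q''}_{\eps,\lambda''}
\subset L^2(X'_\delta\times X''_\eps).
\]
Let $\Lambda$ be the set of types listed in Theorem~\ref{thm:main}.
Exchanging $V'$ and $V''$ exchanges the cases $-+$ and $+-$, so it is
enough to treat $\delta=+$. Such a type belongs to $\Lambda$ if and only
if
\begin{equation}\label{eq:N}
\eps(\lambda-\lambda')-\lambda''-1=2N\qquad\text{for some }N\in\N .
\end{equation}
Assume \eqref{eq:N}. Set $\kappa:=\frac12(\lambda-\lambda'-\lambda''-1)$
and
\[
\Phi(a,b):=a^\kappa\,
{}_2F_1\Bigl(-\kappa,\,-\kappa-\lambda';\,\lambda''+1;\,-\frac ba\Bigr)
\qquad(|b|<a).
\]
If $\eps=+$, then $\kappa=N$, and $\Phi$ is a polynomial, which we regard
as defined on all of $\R^2$. For $w\in\pi_\tau$ define a function $h_w$
on $\{Q>0\}$ by
\[
h_w(\sqrt s\,\xi',\sqrt t\,\xi''):=
\Phi(s,\eps t)\,s^{(\lambda'-\rho')/2}\,t^{(\lambda''-\rho'')/2}\,w(\xi',\xi'')
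\qquad(\xi'\in X'_+,\ \xi''\in X''_\eps)
\]
where $Q'>0$ and $\eps Q''>0$, and by zero elsewhere. This makes sense
for $\eps=-$, because $Q>0$ then means $t<s$. The function $h_w$ is
homogeneous of degree $\lambda-\rho$, so we may set
$T_\tau w:=h_w|_{X_+}$.

\begin{theorem}\label{thm:holo}
Let $\tau\in\Lambda$ with $\delta=+$. Then
$T_\tau\in\Hom_{G'}(\pi_\tau,\Pi)$, and $\|T_\tau w\|^2=C_\tau\|w\|^2$
with
\[
C_\tau=\frac{N!\,\Gamma(\lambda''+1)^2\,\Gamma(N+\beta+1)}
{2\lambda\,\Gamma(N+\lambda''+1)\,\Gamma(N+\lambda''+\beta+1)}>0,
\qquad
\beta:=\begin{cases}\lambda'&(\eps=+),\\ \lambda&(\eps=-).\end{cases}
\]
For $\lambda=0$, which occurs only for $G=O(2)$, the product
$\lambda\Gamma(\lambda)$ in the denominator is to be read as $1$.
\end{theorem}

Equivariance is clear. We compute the norm and then check the
differential equation.

\subsection{The norm}

Integrate $|h_w|^2$ over $\{0<Q<1\}$ in two ways: by \eqref{eq:meas} on
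$V$, and by \eqref{eq:meas} on $V'$ and $V''$ followed by the
substitution $(Q',Q'')=(s(1-u),su)$. After cancelling
$\int_0^1s^\lambda ds$ we find $\|T_\tau w\|^2=C_\tau\|w\|^2$, where
\[
C_\tau=\frac12\int_J\Phi(1-u,u)^2(1-u)^{\lambda'}|u|^{\lambda''}du,
\qquad
J=\begin{cases}(0,1)&(\eps=+),\\(-\infty,0)&(\eps=-).\end{cases}
\]
Consider the polynomial
$P(z):={}_2F_1(-N,\,N+\lambda''+\beta+1;\,\lambda''+1;\,z)$.
If $\eps=+$, Pfaff's transformation gives $\Phi(1-u,u)=P(u)$. If
$\eps=-$, put $z=u/(u-1)\in(0,1)$. Since $\lambda''+1+\kappa=-N$,
Euler's transformation gives $\Phi(1-u,u)=(1-z)^{\lambda-\kappa}P(z)$.
Therefore
\begin{equation}\label{eq:C}
C_\tau=\frac12\int_0^1P(z)^2z^{\lambda''}(1-z)^{\beta-i}\,dz,
\qquad i=\begin{cases}0&(\eps=+),\\1&(\eps=-).\end{cases}
\end{equation}
If $\eps=-$, then $q\ge q''\ge1$, so $\beta=\lambda>0$. Both exponents
in \eqref{eq:C} thus exceed $-1$, and $0<C_\tau<\infty$. This is all
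that Theorem~\ref{thm:main} requires.

For the value of $C_\tau$, write $\alpha=\lambda''$. Then
$P(z)=\frac{N!\,\Gamma(\alpha+1)}{\Gamma(N+\alpha+1)}P_N^{(\alpha,\beta)}(1-2z)$
in terms of Jacobi polynomials, and by \cite[7.391]{GR}
\[
\int_0^1P_N^{(\alpha,\beta)}(1-2z)^2z^\alpha(1-z)^{\beta-i}dz
=\frac{\Gamma(N+\alpha+1)\Gamma(N+\beta+1)}{\mu_i\,N!\,\Gamma(N+\alpha+\beta+1)},
\]
where $\mu_0=2N+\alpha+\beta+1$ and $\mu_1=\beta$. In both of our cases
$\mu_i=\lambda$, which gives the stated formula.

\subsection{The differential equation}

It remains to show that $T_\tau w\in\Pi$. Since $T_\tau$ is bounded and
$\Pi$ is closed, we may take $w=\phi'\otimes\phi''$. Then
$h_w=\Phi(Q',Q'')\,\tilde\phi'\otimes\tilde\phi''$.

We have $\Phi=\sum_{k\ge0}d_k\,a^{\kappa-k}b^k$ with
\[
(k+1)(k+1+\lambda'')\,d_{k+1}+(\kappa-k)(\kappa-k+\lambda')\,d_k=0 .
\]
As $B_\lambda s^\nu=\nu(\nu+\lambda)s^{\nu-1}$, this says that
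$(B_{\lambda'}+B_{\lambda''})\Phi=0$, where the first operator acts in
$a$ and the second in $b$. Apply \eqref{eq:leib} and
Lemma~\ref{lem:harm} on $V'$ and on $V''$. They show that $\Box h_w=0$
wherever $Q>0$ and $(Q',Q'')$ lies in the domain of $\Phi$. For $\eps=+$
this is all of $\{Q>0\}$. For $\eps=-$ it is the open set
$\{|Q''|<Q'\}$. The rest of $\{Q>0\}$ then lies in the open set
$\{Q''>0\}$, where $h_w=0$. So $\Box h_w=0$ on $\{Q>0\}$ in both cases,
and $T_\tau w\in\Pi$ by \eqref{eq:polar}. This proves
Theorem~\ref{thm:holo}.\qed

\begin{remark}\rm
By Pfaff's transformation,
\[
\Phi(1-u,u)={}_2F_1\bigl(\tfrac{\lambda'+\lambda''+1-\lambda}2,
\tfrac{\lambda'+\lambda''+1+\lambda}2;\lambda''+1;u\bigr).
\]
Putting $u=\sin^2\theta$ or $u=-\sinh^2t$ identifies $T_\tau$ with the
operator $T^{\lambda',\lambda''}_{\delta\eps,\lambda}$ of
\cite[Sect.~4.3]{K21}. The constant $C_\tau$ is the one found there.
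\end{remark}

\section{Exhaustion and multiplicity one}\label{sec:exh}

We now show that the operators $T_\tau$ account for the whole discrete
spectrum, and finish the proof of Theorem~\ref{thm:main}.

\subsection{Laguerre functions}

In this subsection $(p,q)$ is again any signature with $p+q\ge1$. Put
\[
H:=\tfrac12(Q-\Box),\qquad E^{\pm}:=\tfrac12(Q-H\mp\vartheta),\qquad
\mathcal D:=\{f\in L^2(V):Qf,\ \Box f,\ \vartheta f\in L^2(V)\}.
\]
The operators $Q$, $\Box$ and $\sqrt{-1}\,\vartheta$ are symmetric on
$\mathcal D$. For $\Box$ this follows from Plancherel's theorem. For
$\vartheta$ it follows in the same way after the unitary map
$f\mapsto e^{nt/2}f(e^t\omega)$ onto $L^2(\R\times S^{n-1})$, which turns
$\vartheta$ into $\partial_t$. Hence
\begin{equation}\label{eq:adj}
\langle Hf,g\rangle=\langle f,Hg\rangle,\qquad
\langle E^-f,g\rangle=\langle f,E^+g\rangle
\qquad(f,g\in\mathcal D).
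\end{equation}

For $\lambda>-1$, the Laguerre functions
$\ell_m(s):=e^{-s/2}L^{\lambda}_m(s)$, $m\in\N$, form an orthogonal basis
of $L^2((0,\infty),s^\lambda ds)$. With $\ell_{-1}:=0$ they satisfy
\begin{equation}\label{eq:lag}
\begin{aligned}
(\tfrac s2-2B_\lambda)\ell_m&=(\lambda+1+2m)\ell_m,\\
s\,\ell_m&=(\lambda+1+2m)\ell_m-(m+1)\ell_{m+1}-(m+\lambda)\ell_{m-1},\\
(2s\partial_s+\lambda+1)\ell_m&=(m+1)\ell_{m+1}-(m+\lambda)\ell_{m-1};
\end{aligned}
\end{equation}
see \cite[Sects.~5.1 and 5.7]{Sz}. For $\lambda\in A_\eps(p,q)$ define
\[
I_m\colon\pi^{p,q}_{\eps,\lambda}\to L^2(V),\qquad
I_m\phi:=\ell_m(\eps Q)\,\tilde\phi .
\]
By \eqref{eq:norm}, $I_m$ is a nonzero multiple of an
$O(p,q)$-equivariant isometry for $m\in\N$, and $I_{-1}=0$.

\begin{lemma}\label{lem:ladder}
For $m\in\N$ the image of $I_m$ lies in $\mathcal D$, and
\[
HI_m=\eps(\lambda+1+2m)I_m,\quad
E^{\eps}I_m=-\eps(m+1)I_{m+1},\quad
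E^{-\eps}I_m=-\eps(m+\lambda)I_{m-1}.
\]
\end{lemma}

\begin{proof}
Let $\eps=+$. By \eqref{eq:leib} and Lemma~\ref{lem:harm}, the operators
$H$, $Q$, $\vartheta$ act on $u(Q)\tilde\phi$ by applying
$\frac s2-2B_\lambda$, $s$, $2s\partial_s+\lambda+1$ to $u$. So the
lemma follows from \eqref{eq:lag}. Replacing $Q$ by $-Q$ changes $H$ to
$-H$ and $E^\pm$ to $-E^\mp$, which gives the case $\eps=-$.
\end{proof}

\subsection{The discrete part of $L^2(V)$}

Let $\mathcal M'\subset L^2(V')$ be the closed span of the vectors
$I_j\phi'$, where $j\in\N$, $\phi'\in\pi^{p',q'}_{\delta,\lambda'}$,
$\delta=\pm$ and $\lambda'\in A_\delta(p',q')$. Define
$\mathcal M''\subset L^2(V'')$ in the same way.

\begin{lemma}\label{lem:disc}
Every irreducible closed $G'$-invariant subspace $W$ of $L^2(V)$ is
contained in $\mathcal M'\hot\mathcal M''$.
\end{lemma}

\begin{proof}
Since $O(p',q')$ is of type I, $W$ is an outer tensor product of
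irreducible representations \cite[13.1.8]{Di}. In particular it is a
Hilbert sum of irreducible $O(p',q')$-modules. By \eqref{eq:meas},
\[
L^2(V)\simeq\bigoplus_{\delta=\pm}L^2(X'_\delta)\hot\mathcal K,\qquad
\mathcal K:=L^2((0,\infty),s^{\rho'}ds)\hot L^2(V''),
\]
and $O(p',q')$ acts trivially on $\mathcal K$. Pairing with a vector of
$\mathcal K$ gives an intertwining operator into $L^2(X'_\delta)$. By
Schur's lemma and Fact~\ref{fact}, it maps each irreducible submodule to
zero or onto some $\pi^{p',q'}_{\delta,\lambda'}$. Hence $W$ lies in the
Hilbert sum of the spaces $\pi^{p',q'}_{\delta,\lambda'}\hot\mathcal K$.
By completeness of the Laguerre functions, this sum is
$\mathcal M'\hot L^2(V'')$. Likewise $W\subset L^2(V')\hot\mathcal M''$,
and the lemma follows.
\end{proof}

\subsection{The recursion}

For $\tau\in\Lambda$ with $\delta=+$, and $N$ as in \eqref{eq:N}, put
\[
R_\tau:=(I_0\otimes I_N)^*\circ I_0\in\Hom_{G'}(\Pi,\pi_\tau).
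\]
Here $I_0\colon\Pi\to L^2(V)$ and
$I_0\otimes I_N\colon\pi_\tau\to L^2(V')\hot L^2(V'')=L^2(V)$. For
$(\delta,\eps)=(-,+)$, define $R_\tau$ by exchanging $V'$ and $V''$.

\begin{proposition}\label{prop:exh}
Let $f$ belong to an irreducible closed $G'$-invariant subspace of $\Pi$.
If $R_\tau f=0$ for all $\tau\in\Lambda$, then $f=0$.
\end{proposition}

\begin{proof}
Put $F:=I_0f$. By Lemma~\ref{lem:ladder}, we have $F\in\mathcal D$ and
\[
HF=(\lambda+1)F,\qquad E^-F=0 .
\]
Fix any type $\tau=(\delta,\eps,\lambda',\lambda'')$ and any
$\phi'\otimes\phi''\in\pi_\tau$, and set
\[
g_{jk}:=I_j\phi'\otimes I_k\phi''\in\mathcal D,\qquad
c_{jk}:=\langle F,g_{jk}\rangle .
\]
By Lemma~\ref{lem:disc} it suffices to show that all $c_{jk}$ vanish.

The operators $H$ and $E^\pm$ on $V$ are the sums of the corresponding
operators on $V'$ and $V''$. So \eqref{eq:adj} and
Lemma~\ref{lem:ladder} show that $c_{jk}=0$ unless
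\begin{equation}\label{eq:weight}
\delta(\lambda'+1+2j)+\eps(\lambda''+1+2k)=\lambda+1 .
\end{equation}
This is impossible for $\delta=\eps=-$, as
$\lambda,\lambda',\lambda''>-1$. By symmetry we may therefore assume
$\delta=+$.

For $j=0$, equation \eqref{eq:weight} is \eqref{eq:N} with $N=k$. When
it holds, $\tau\in\Lambda$ and
$c_{0k}=\langle R_\tau f,\phi'\otimes\phi''\rangle=0$. Thus $c_{0k}=0$
for every $k$. Next, $\langle F,E^+g_{jk}\rangle=\langle E^-F,g_{jk}\rangle=0$.
By Lemma~\ref{lem:ladder} this reads
\[
(j+1)\,c_{j+1,k}=
\begin{cases}
-(k+1)\,c_{j,k+1}&(\eps=+),\\
(k+\lambda'')\,c_{j,k-1}&(\eps=-),
\end{cases}
\]
for all $j,k\in\N$, where $c_{j,-1}=0$. By induction on $j$, all
$c_{jk}$ vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\pi$ be an irreducible unitary representation of $G'$. By
Proposition~\ref{prop:exh}, the map
\begin{equation}\label{eq:inj}
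\Hom_{G'}(\pi,\Pi)\longrightarrow\prod_{\tau\in\Lambda}\Hom_{G'}(\pi,\pi_\tau),
\qquad T\longmapsto(R_\tau T)_{\tau\in\Lambda},
\end{equation}
is injective. So $\pi$ can occur in $\Pi$ only if $\pi\simeq\pi_\tau$
for some $\tau\in\Lambda$.

We next check that, in any signature, the representations
$\pi^{p,q}_{\eps,\mu}$ are pairwise inequivalent. For a fixed sign, the
Casimir operator separates them if $p+q\ge2$, and the case $p+q=1$ is
obvious. Both signs occur only if $p,q\ge2$. In that case, apply the
preceding paragraph to the subgroup $O(p,0)\times O(0,q)$. Every
irreducible constituent of $\pi^{p,q}_{+,\mu}$ under this subgroup has
the form $\pi^{p,0}_{+,\nu'}\boxtimes\pi^{0,q}_{-,\nu''}$ with
$\nu'>\nu''$. Replacing $Q$ by $-Q$, we see that the constituents of any
$\pi^{p,q}_{-,\mu}$ have $\nu'<\nu''$. So representations of opposite
signs are inequivalent too.

Hence the $\pi_\tau$ are pairwise inequivalent, and the target of
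\eqref{eq:inj} has dimension at most one. Together with
Theorem~\ref{thm:holo} this gives
\[
\Hom_{G'}(\pi_\tau,\Pi)=\mathbb C\,T_\tau\ne\{0\}\qquad(\tau\in\Lambda),
\]
and no other irreducible representation occurs. The images of the
$T_\tau$ are mutually orthogonal, being inequivalent and irreducible. So
$\sum^\oplus_{\tau\in\Lambda}C_\tau^{-1/2}T_\tau$ is a unitary
equivalence from $\sum^\oplus_{\tau\in\Lambda}\pi_\tau$ onto the discrete
part of $\Pi|_{G'}$. This proves Theorem~\ref{thm:main}, along with the
Parseval formula for the discrete part.\qed

\end{document}
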